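# Non-commutative crepant resolutions for some toric singularities with exceptional surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Špenko and Van den Bergh showed that a toric Gorenstein singularity has a non-commutative crepant resolution (NCCR) if it has a stacky crepant resolution with fibers of dimension at most one. We allow in addition an exceptional surface of Picard number at most three, with arbitrary stabilizers. In dimension four we deduce that an NCCR exists whenever the class group has rank at most three. We also obtain NCCRs for all but finitely many four-dimensional toric Gorenstein singularities with no crepant divisor over the vertex.

## 1. Introduction

This paper concerns toric singularities whose crepant resolutions may have two-dimensional fibers. The base field $k$ is algebraically closed of characteristic zero.

**Definition 1.1** ([V2]). An *NCCR* of a normal Gorenstein domain $R$ is an algebra $\operatorname{End}_R(M)$, with $M\neq0$ finitely generated and reflexive, which has finite global dimension and is Cohen–Macaulay over $R$.

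Van den Bergh conjectures that every affine Gorenstein toric variety has an NCCR [V3, Conjecture 3.7]. The next proposition collects our results. "Generic" and "unimodular" are meant as in [SV1].

**Proposition 1.2** (§7). *Let $W$ be a generic unimodular representation of an abelian reductive group $G$. Put $X=W^\vee$ and $R=\operatorname{Sym}(W)^G$. Then $R$ has an NCCR in each of the following cases.*

1. *For some character $\chi$, the stack $X^{ss,\chi}/G$ is Deligne–Mumford and the central fiber of $X^{ss,\chi}/\!\!/G\to X/\!\!/G$ has at most one irreducible component of dimension $>1$, this being a surface of Picard number $\le3$.*
2. *$\dim R=4$ and $\dim G\le3$, that is, $\operatorname{rk}\operatorname{Cl}(R)\le3$.*
3. *$\dim R=4$, no crepant divisor is centered at the vertex, and $R$ is not one of finitely many exceptions.*

The case of (1) without a surface is [SV1, Corollary 4.4]. It implies the criterion $\dim X^u-\dim G\le1$ of [SV1, Proposition 1.1], and hence the existence of NCCRs in dimension three, due to Broomhead [Br]. In dimension four it requires a triangulation of the toric diagram without interior edges, which already excludes all octahedra.

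NCCRs are also known for quasi-symmetric representations [SV2], for class groups of rank one [V2, To, MS], and for several families obtained from total spaces of vector bundles; see [HN] and the references there. For schemes, Toda and Uehara [TU] treat two-dimensional fibers when there is an ample globally generated line bundle $L$ with $H^2(L^{-1})=0$. We assume no such line bundle.

We construct tilting complexes and do not claim that they are vector bundles. We do not settle the conjecture in dimension four; see Remark 7.2.

## 2. Notation and conventions

Let $M,N$ be dual lattices, $\mathbb T=\operatorname{Spec}k[M]$, and $w\in M$. Lattice polytopes $P$ lie in the hyperplane $\{w=1\}\subset N_{\mathbb R}$. They span it except in the induction of §6.3. We put
$$R_P=k[\chi^m: m|_P\ge0].$$

Let $\Sigma$ be a lattice triangulation of $P$ with vertex set $V$. Let $U_\Sigma\subset\mathbb A^V$ consist of the points whose vanishing coordinates form a simplex. The toric stack
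$$\mathcal X_\Sigma=[(U_\Sigma\times\mathbb T)/\mathbb G_m^V]$$
is smooth, Deligne–Mumford, and proper and crepant over $\operatorname{Spec}R_P$. It satisfies $R\Gamma(\mathcal O)=R_P$.

For $g:V\to\mathbb Z$ put $\mathcal O(g)=\mathcal O(\sum g(v)D_v)$. The usual Čech computation (see [BH, §4]) gives
$$H^i(\mathcal X_\Sigma,\mathcal O(g))_m=\widetilde H^{i-1}(\Sigma_{g+m<0}),\tag{2.1}$$
where $\Sigma_{g+m<0}$ is the full subcomplex on the vertices at which $g+m$ is negative.

For a finitely generated $\mathbb Z$-graded ring $S$ put
$$\mathbb P(S)=[(\operatorname{Spec}S\setminus V(S_{>0}))/\mathbb G_m].$$
By a Koszul complex, its derived category is generated by $\mathcal O,\dots,\mathcal O(L)$ for $L\gg0$.

We write $(E,F)\le a$ if $\operatorname{Hom}(E,F[i])=0$ for all $i>a$. A perfect complex $T$ is *presilting* if $(T,T)\le0$, and *silting* if it is also a generator. If $T$ is presilting, $F\in\operatorname{thick}(T)$ and $(T,F)\le0$, then $F$ is obtained from the $T[i]$, $i\ge0$, by extensions and summands [AI, §2]. An *approximation* of $F$ by $T$ is a map $T'\to F$, with $T'$ a finite sum of copies of $T$, which is surjective on $\operatorname{Hom}(T,-)$.

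All perfect complexes below are torus equivariant, but Hom groups are the non-equivariant ones. Copies of an object may be twisted by characters. We always choose homogeneous generators, so our constructions preserve equivariance. Restrictions and tensor products are derived.

## 3. Main result

A simplex of $\Sigma$ is *interior* if it is not contained in $\partial P$. Let $2\Delta$ be the triangle with vertices $(0,0),(2,0),(0,2)$.

**Theorem 3.1.**

(a) *Suppose that $\Sigma$ has at most one interior simplex of codimension $\ge2$, and that this simplex lies in at most five maximal simplices. Then $\mathcal X_\Sigma$ has a silting object.*

(b) *Suppose that $\dim P=3$ and that $P$ has a lattice projection onto $[0,1]$ or onto $2\Delta$. Then $\mathcal X_\Sigma$ has a silting object for some triangulation $\Sigma$ of $P$.*

The proofs are in §5 and §6.

**Corollary 3.2.** *In both cases $R=R_P$ has an NCCR which is derived equivalent to $\mathcal X_\Sigma$.*

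*Proof.* Let $T$ be silting and $\Lambda=\operatorname{REnd}(T)$. Grothendieck duality gives $\operatorname{RHom}_R(\Lambda,R)\cong\Lambda$, as in [SV1, Corollary 4.4]. The right side lies in degrees $\le0$, so the left side lies in degrees $\ge0$. Hence $\Lambda$ is a maximal Cohen–Macaulay module in degree zero, and $D(\mathcal X_\Sigma)\cong D(\Lambda)$.

The structure sheaf of the diagonal of $\mathcal X_\Sigma$ is perfect. So $\Lambda$ is a perfect bimodule and has finite global dimension.

The map $\mathcal X_\Sigma\to\operatorname{Spec}R$ is an isomorphism over an open set $U$ whose complement has codimension $\ge2$. Over a local ring, a minimal complex of length $a$ has a nonzero self-extension of degree $a$. So $T|_U$ is a nonzero vector bundle up to shift. Since $\Lambda$ is reflexive, it is the endomorphism ring of the reflexive module of sections of this bundle. ∎

## 4. Silting sequences

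Let $A$ be a compact object of a compactly generated triangulated category. Write $F\to n_AF$ for the projection onto $A^\perp$. Morphisms in the Verdier quotient by $A$ are given by
$$\operatorname{Hom}_{/A}(E,F)=\operatorname{Hom}(E,n_AF).$$

**Lemma 4.1.** *Assume $(A,A)\le1$ and $(A,F)\le0$. Then $n_AF$ is the homotopy colimit of a sequence $F=F_0\to F_1\to\cdots$ whose cones are sums of objects $A[i]$ with $i\ge1$. Consequently, for compact $E$:*

1. *if $(E,A)\le1$ and $(E,F)\le0$, then $\operatorname{Hom}_{/A}(E,F[i])=0$ for $i>0$;*
2. *if $(E,A)\le0$, then $\operatorname{Hom}(E,F)\to\operatorname{Hom}_{/A}(E,F)$ is onto.*

*Proof.* Let $F_{j+1}$ be the cone of the sum of all nonzero maps $A[i]\to F_j$. If $(A,F_j)\le0$, only $i\ge0$ occurs, and then $(A,F_{j+1})\le0$. The homotopy colimit is orthogonal to $A$. Statements (1) and (2) follow from the long exact sequences. ∎

For perfect complexes $E_0,\dots,E_p$, let $B_j$ be the derived endomorphism ring of $E_j$ modulo $E_0\oplus\dots\oplus E_{j-1}$. We call the sequence *presilting* if every $B_j$ lies in degrees $\le0$, and *silting* if it also generates. By Lemma 4.1, a sequence is presilting if
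$$(E_i,E_j)\le1\ \text{ for all }i,j,\qquad (E_i,E_j)\le0\ \text{ for }i\le j.\tag{4.1}$$
This is the condition used in [SV1]. We shall also use it inside quotient categories.

The next lemma is a form of silting reduction [IY].

**Lemma 4.2.** *Suppose that the groups $\bigoplus_i\operatorname{Hom}(-,-[i])$ between perfect complexes are finite over a noetherian base ring. Then a silting sequence yields a silting object having $E_0$ as a summand. If $(E_i,E_j)\le1$ for all $i,j$, this object is an iterated extension of the $E_j$.*

*Proof.* By induction, consider a presilting $A$ and an object $E$ which is presilting modulo $A$.

As long as the top degree $d$ of $\operatorname{RHom}(A,E)$ is positive, replace $E$ by the cone of a map $A^a[-d]\to E$ given by generators. This achieves $(A,E)\le0$. Dually, taking fibers of maps $E\to A^a[d]$ with $d>0$ achieves $(E,A)\le0$ and preserves $(A,E)\le0$.

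By Lemma 4.1, $\operatorname{Hom}(E,E[i])$ now injects into $\operatorname{Hom}_{/A}(E,E[i])=0$ for $i>0$. So $A\oplus E$ is presilting. Under the last hypothesis only $d=1$ occurs, and each modification is an extension. ∎

### Adding a vertex

Let $P=\operatorname{conv}(P',v)$ with $v\notin P'$. Grade $R'=R_{P'}$ by $\deg\chi^m=-m(v)$, and adjoin a variable $t$ of degree one. Then $R'[t]_0=R_P$. Put $\mathbb P=\mathbb P(R'[t])$.

Extend a triangulation $\Sigma'$ of $P'$ to $P$ by joining $v$ to the simplices visible from it. Let $\mathcal X'\subset\mathcal X$ be the two stacks. A simplex is visible exactly when some $m$ with $m|_{P'}\ge0$ and $m(v)<0$ vanishes on it. Hence $\mathcal X$ is the inverse image of $\mathbb P$ in $[(\mathcal X'\times\mathbb A^1)/\mathbb G_m]$.

An equivariant complex $E$ on $\mathcal X'$ therefore pulls back to a complex $E^\sharp$ on $\mathcal X$. Likewise, a graded complex $B$ of $R'$-modules gives the complex $B^\sharp$ on $\mathbb P$ associated with $B[t]$.

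Let $E_0,\dots,E_p$ be a silting sequence on $\mathcal X'$. Let $\mathcal T_j$ be the subcategory generated by all $E_i^\sharp(l)$ with $i<j$. It contains all equivariant line bundles when $j=p+1$, so it is then the whole category. Write $H^i_+$ for local cohomology along $R'_{>0}$.

**Lemma 4.3.** *Suppose that $H^i_+(H^qB_j)=0$ for $i\ge2$ and all $q$, and that $H^1_+(H^0B_j)_{>0}=0$. Then, for $L\gg0$, the objects $E_j^\sharp,\dots,E_j^\sharp(L)$ form a silting sequence in $\mathcal T_{j+1}/\mathcal T_j$.*

*Proof.* Flat base change gives
$$\operatorname{RHom}(E^\sharp,F^\sharp(l))=R\Gamma(\mathbb P,\operatorname{RHom}(E,F)^\sharp(l))$$
for perfect $E$. So $(-)^\sharp$ takes the projection of $E_j$ onto $(E_0\oplus\dots\oplus E_{j-1})^\perp$, formed equivariantly, to the projection of $E_j^\sharp$ onto $\mathcal T_j^\perp$. Thus
$$\operatorname{RHom}_{/\mathcal T_j}(E_j^\sharp,E_j^\sharp(l))=R\Gamma(\mathbb P,B_j^\sharp(l)).$$
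For a graded module $H$ and $i\ge1$, the Čech complex gives
$$H^i(\mathbb P,H^\sharp(l))=\big(H^i_+(H)\otimes t^{-1}k[t^{-1}]\big)_l=\bigoplus_{d>l}H^i_+(H)_d.$$
The hypotheses now give (4.1) in the quotient. ∎

**Lemma 4.4.** *Suppose that $P=P'\cup\operatorname{conv}(F,v)$ for a facet $F$ of $P'$. Suppose that the $E_j$ are line bundles whose sum is presilting on the open substack of $\mathcal X'$ given by $F$. Then the line bundles $E_j^\sharp(l)$, $0\le l\le L$, ordered lexicographically, form a silting sequence on $\mathcal X$.*

The presilting hypothesis is automatic if $F$ is a simplex of $\Sigma'$.

*Proof.* Let $x_F\in R'$ be the monomial given by the primitive inner normal of $F$. As $F$ is the only visible facet, $H^*_+(H)$ is computed by $H\to H[x_F^{-1}]$. So $H^i_+=0$ for $i\ge2$.

By Lemma 4.1(2), the map $R'[x_F^{-1}]\to H^0B_j[x_F^{-1}]$ is onto. It remains to see that every monomial $\chi^m\in R'[x_F^{-1}]$ of positive degree lies in $R'$. We have $m|_F\ge0$ and $m(v)<0$. Every segment from $v$ to a point of $P'$ meets $F$, so $m|_{P'}\ge0$. Lemma 4.3 now applies. ∎

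## 5. Proof of Theorem 3.1(a)

We prove the following more precise statement, which suffices by Lemma 4.2.

**Proposition 5.1.** *Under the hypothesis of Theorem 3.1(a), $\mathcal X_\Sigma$ has a silting sequence of line bundles.*

An interior simplex of codimension one whose boundary lies in $\partial P$ is a full hyperplane section of $P$. These sections cut $P$ into convex pieces arranged in a tree. Every piece is a simplex, except for the star of the interior simplex $\tau$ of codimension two, if there is one.

On a simplex, the finitely many line bundles form a silting sequence. By Lemma 4.4 we may therefore assume that $P$ is the star of $\tau$. Write $\mathcal X=\mathcal X_\Sigma$.

Call the vertices of the link of $\tau$ *rays*. Their images in $N_{\mathbb R}/\mathbb R\tau\cong\mathbb R^2$ form a complete fan with $e\le5$ rays. Convexity of $P$ has the following consequence.

> (C) A nonnegative combination of rays with image zero in $\mathbb R^2$ lies in the cone $\mathbb R_{\ge0}\tau$. One with the same image as a ray $v$ lies in $v+\mathbb R_{\ge0}\tau$.

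### Two pairs of opposite rays

Suppose first that $e=4$ and that the rays form two opposite pairs $r_i,r_i'$. By (C) there are relations
$$\alpha_ir_i+\alpha_i'r_i'=\sum_{p\in\tau}d_{ip}\,p,\qquad \alpha_i,\alpha_i'>0,\quad d_{ip}\ge0,$$
where $p$ runs over the vertices of $\tau$. Put
$$\deg_ig=\alpha_ig(r_i)+\alpha_i'g(r_i')-\sum_p d_{ip}g(p).$$

Take the finitely many line bundles with $0\le\deg_i<\alpha_i+\alpha_i'$ for $i=1,2$. The Koszul complexes of the two pairs show that they generate. In (2.1), higher cohomology requires $g+m\ge0$ on $\tau$ and $g+m<0$ on one of the pairs. This forces $\deg_ig\le-\alpha_i-\alpha_i'$. So the sum of these line bundles is silting.

### The remaining cases

In all other cases there are three rays $r_1,r_2,r_3$ dividing the plane into sectors of angle $<\pi$, each containing at most one further ray.

This is clear for $e\le4$. For $e=5$, consider the five pairs of consecutive cones. Two disjoint pairs cannot both have total angle $\ge\pi$. So there are at most two such pairs, and they overlap. Among the remaining pairs two are disjoint, and we omit their middle rays.

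Call the omitted rays *extra*. An extra ray $v$ with neighbours $r_i,r_j$ satisfies
$$cr_i+c'r_j\in v+\mathbb R_{\ge0}\tau,\qquad c,c'>0,\qquad c+c'\ge1.\tag{5.1}$$
The last inequality follows by applying $w$.

By (C) there is also a relation $\sum\alpha_ir_i=\sum_{p\in\tau}d_pp$ with $\alpha_i>0$ and $d_p\ge0$. Put $\eta=\sum\alpha_i$.

Let $f$ be an integer valued function on $r_1,r_2,r_3$ and the vertices of $\tau$. Let $\bar f$ be its extension to $N_{\mathbb R}$ which is linear over each of the three sectors. Put
$$\deg f=\sum\alpha_if(r_i)-\sum d_pf(p),\qquad L_f=\mathcal O(\lfloor\bar f\rfloor).$$
The function $\bar f$ is convex if $\deg f\ge0$. Rounding of this kind appears in Kawamata's functors for toric contractions [Ka].

**Lemma 5.2.** *We have $(L_f,L_{f'})\le1$ if $\deg(f'-f)>-\eta$, and $(L_f,L_{f'})\le0$ if $\deg(f'-f)\ge0$.*

*Proof.* Fix $m\in M$, and put
$$g=\lfloor\bar f'\rfloor-\lfloor\bar f\rfloor+m,\qquad \bar g=\bar f'-\bar f+m.$$
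Then $|g-\bar g|<1$, and $g=\bar g$ except at extra rays.

If $g$ is negative at a vertex of $\tau$, then $\Sigma_{g<0}$ is a cone. So assume $g\ge0$ on $\tau$. Then $\Sigma_{g<0}$ lies in the link of $\tau$, which is a cycle. It can be the whole cycle only if $\deg(f'-f)\le-\eta$. By (2.1) this proves the first claim.

Now let $\bar g$ be convex, and consider the rays on which $\bar g<0$. By (C), no nontrivial nonnegative combination of them has image zero. Also by (C), $\bar g$ is negative on every ray lying between two of them. So these rays form a proper arc, possibly empty.

The set $\{g<0\}$ is obtained from this arc by deleting some extra rays. Suppose that an extra ray $v$ is not an end of the arc. Then $\bar g\le-1$ at both its neighbours, and (5.1) gives $\bar g(v)\le-c-c'\le-1$. So $g(v)<0$, and $v$ is not deleted. Hence $\Sigma_{g<0}$ is empty or contractible. ∎

Modulo $M$ there are finitely many $f$ with $0\le\deg f<\eta$. Ordered by degree, the corresponding $L_f$ satisfy (4.1). Let $A$ be their sum.

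**Lemma 5.3.** *Every object of $A^\perp$ is supported on the union of the divisors $D_v$ with $v$ extra.*

*Proof.* For $J\subset\{r_1,r_2,r_3\}$ let $1_J$ be the indicator function. The line bundles $L_{f-1_J}$ form a commutative cube of inclusions. Over the sector opposite to $r_i$, the maps in direction $r_i$ are isomorphisms. So the total complex is exact. By ascending and descending induction on the degree, every $L_f$ lies in $\operatorname{thick}(A)$.

Let $F\in A^\perp$. Let $j:U_J\to\mathcal X$ be the complement of the divisors $D_r$ with $\overline{1_J}(r)>0$. Then
$$\varinjlim_lL_{f-l1_J}^{-1}=j_*j^*L_f^{-1},$$
so $R\Gamma(U_J,L_f^{-1}\otimes F)=0$ for all $f$.

If $U_J$ is the chart of a single simplex, the $L_f$ restrict to all line bundles on it, so $F|_{U_J}=0$. These charts cover the complement of the extra divisors. ∎

*Proof of Proposition 5.1.* For an extra ray $v$, let $U_v$ be the union of the two maximal charts meeting $D_v$. By (5.1) it corresponds to a convex polytope, so $H^1(U_v,\mathcal O)=0$. It has cohomological dimension at most one, and it meets no other extra divisor.

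The stack $\mathcal X$ is a vector bundle over a complete toric surface stack, so its coarse space is projective over $\operatorname{Spec}R_P$. By [SV1, Lemma 5.5] there are line bundles $V_i$, and a pullback $\mathcal L$ of an ample line bundle on the coarse space, such that the
$$V_i\otimes\mathcal L^{m_i+jl},\qquad 0\le j\le2,$$
generate for any integers $m_i$ and $l\ge1$. Take $0\ll l\ll m_1\ll m_2\ll\cdots$. By Serre vanishing we obtain a generating sequence of line bundles $F_1,\dots,F_s$ with
$$(A,F_j)\le0,\qquad H^1(U_v,F_i^{-1}\otimes F_j)=0\quad(i\le j).$$

By Lemma 4.1, $n_AF_j$ has cohomology sheaves in degrees $\le0$, and $\mathcal H^0(n_AF_j)$ is a quotient of $F_j$. By Lemma 5.3,
$$\operatorname{RHom}_{/A}(F_i,F_j)=\bigoplus_vR\Gamma(U_v,F_i^{-1}\otimes n_AF_j).$$
This lies in degrees $\le1$, and its $H^1$ is a quotient of $\bigoplus_vH^1(U_v,F_i^{-1}\otimes F_j)$. So the $F_j$ satisfy (4.1) modulo $A$. The $L_f$ followed by the $F_j$ form the required sequence. ∎

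## 6. Proof of Theorem 3.1(b)

### 6.1. Projection onto $2\Delta$

We show by induction on the number of vertices that there is a silting sequence of line bundles. The triangulation will use only vertices of $P$ and points in the relative interior of vertical facets.

If $P$ has at most seven vertices, use Proposition 5.1 and the elementary Lemma 7.1 below. So assume that it has more.

Suppose that $P$ has a trivalent vertex which is not the only vertex over a corner of $2\Delta$. Cut it off along the triangle spanned by its neighbours. The remaining polytope still projects onto $2\Delta$. The triangle is one of its facets and does not lie over an edge of $2\Delta$, so it is a simplex of the triangulation given by induction. Lemma 4.4 then applies.

Suppose now that there is no such vertex. The upper and lower boundaries of $P$ give two subdivisions of $2\Delta$. Their interior edges are medians or midlines, and each subdivision contains at most one median.

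A vertex over a midpoint has two edges in a vertical facet, so it lies on at least two interior edges of its subdivision. If one of these were a median, another would be a midline. The midpoint at the other end of this midline would then need both its midlines, and one of them crosses the median. So there are no medians, and each subdivision is trivial or has all three midlines.

If two vertices lay over a corner, they would now be trivalent. So $P$ has one vertex over each corner, and nine vertices in all. It consists of a prism over the central unimodular triangle, with a pyramid on each of its three vertical facets.

Triangulate the prism by raising the vertices of its bottom triangle one unit at a time. This gives the standard resolution of a hypersurface $xy=y_1^{n_1}y_2^{n_2}y_3^{n_3}$, whose central fiber is a reduced chain of projective lines. By [V1, §3.5], the sum of $\mathcal O$ and the line bundles dual to these lines is a tilting bundle. This is proved there after completion at the origin, which suffices for equivariant bundles.

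Attach the three pyramids by Lemma 4.4. Its hypothesis persists, because $E^\sharp(l)$ restricts to $E$ on the old stack. This finishes the case of $2\Delta$.

### 6.2. Chains of weighted projective planes

For polytopes of width one we shall add one lattice point at a time, and degenerate the stack $\mathbb P$ of §4 to a chain of simple pieces. We begin with a version of Nakayama's lemma. All stacks here satisfy the finiteness hypothesis of Lemma 4.2.

**Lemma 6.1.** *Let $Y\subset Y'$ be a closed substack with ideal $J$. Let $\mathcal C$ be a triangulated category of perfect complexes on $Y'$, and let $E\in\mathcal C$ be such that $E|_Y$ is silting. Suppose there are integers $d(F)$ for $F\in\mathcal C$, with $d(E)=0$, such that*
$$G\in\mathcal C,\ (E,G|_Y)\le0\quad\Longrightarrow\quad(F,G\otimes J)\le d(F).$$
*Then $E$ is presilting and $\mathcal C\subset\operatorname{thick}(E)$.*

*Proof.* Use the triangle $G\otimes J\to G\to G|_Y$. Taking $G=E$ shows that $E$ is presilting. For any $G\in\mathcal C$, the top cohomology of $\operatorname{RHom}(E,G|_Y)$ is a quotient of the cohomology of $\operatorname{RHom}(E,G)$ in the same degree. So $(E,G)\le0$ implies $(E,G|_Y)\le0$.

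Let $F=F_0\in\mathcal C$, shifted so that $(E,F)\le0$. Let $F_{j+1}$ be the fiber of an approximation of $F_j$ by $E$. Then $(E,F_j)\le0$ for all $j$.

Since $F|_Y\in\operatorname{thick}(E|_Y)$, the triangle bounds the top degree of $\operatorname{RHom}(F,F_j)$ independently of $j$. So the connecting map $F\to F_j[j]$ vanishes for large $j$. Its fiber lies in $\operatorname{thick}(E)$ and has $F$ as a summand. ∎

Let $s\ge2$ and
$$S=k[x_0,\dots,x_s,y_1,y_2,t]/(x_ix_j:|i-j|\ge2).$$
Give $y_1,y_2,t$ the degrees $-1,0,1$. Give $x_i$ a degree $h_i\ge0$, with $h_i>0$ for $0<i<s$. Equivariance refers to the torus scaling all variables.

**Proposition 6.2.** *The stack $\mathbb P(S)$ has a silting object which contains $\mathcal O\oplus\mathcal O(1)$ as a summand, has Tor-amplitude in $[-1,0]$, and is a vector bundle on $\{t\ne0\}$.*

For $a\le b$, let $Z_{ab}\subset\mathbb P(S)$ be defined by $x_i=0$ for $i\notin[a,b]$. Put $A_h=\bigoplus_{l=0}^h\mathcal O(l)$. On $Z_{i,i+1}$, which comes from a polynomial ring, $\mathcal O(l)$ has no higher cohomology for $l\ge-h_i-h_{i+1}$, and $A_{h_i+h_{i+1}}$ is tilting. Similarly $A_{h_i}$ is tilting on $Z_{ii}$.

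Call an endpoint $c\in\{a,b\}$ *low* if $h_c\le h_i$ for $a<i<b$. Let $I_c$ be the ideal of $Z_{cc}$ in $Z_{ab}$. Call a perfect complex $E$ on $Z_{ab}$ *good* if:

- (G1) it has Tor-amplitude in $[-1,0]$ and is a vector bundle on $\{t\ne0\}$;
- (G2) $(A_{h_c},E\otimes I_c)\le0$ for each low endpoint $c$.

Good objects are closed under extensions. The ideal $I_a$ has a filtration with quotients $\mathcal O_{Z_{i,i+1}}(-h_{i+1})$ for $a\le i<b$, and there is a symmetric filtration of $I_b$. Hence $\mathcal O(l)$ is good for $l\ge0$.

*Proof of Proposition 6.2.* We show by induction on $b-a$ that $Z=Z_{ab}$ has a good silting object containing $A_h$. Here $h=h_a+h_b$ if $b=a+1$, and $h=\min_{a<i<b}h_i$ otherwise. The first case has just been settled.

In the second case choose $a<c<b$ with $h_c=h$, and put
$$Z_1=Z_{ac},\qquad Z_2=Z_{cb},\qquad C=Z_{cc},\qquad A=A_h.$$
The endpoint $c$ is low for both halves. By induction each $Z_i$ has a good silting object $T_i$ containing $A$. Let $J_i$ be the ideal of $C$ in $Z_i$. For perfect $E,F$ on $Z$ there is a triangle
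$$\operatorname{RHom}_{Z_2}(E,F\otimes J_2)\to\operatorname{RHom}_Z(E,F)\to\operatorname{RHom}_{Z_1}(E,F),\tag{6.1}$$
and another with the indices exchanged.

The locus $\{t=x_c=0\}$ is a disjoint union of closed sets $\Omega_i\subset Z_i\setminus C$. Both $C$ and $Z_i\setminus\Omega_i$ are covered by the two charts $t\ne0$ and $x_c\ne0$. On these stacks we have
$$(E,\mathcal G)\le1\quad\text{if $E$ satisfies (G1) and $\mathcal G$ is a quasi-coherent sheaf},\tag{6.2}$$
because $\mathcal Ext^1(E,\mathcal G)$ vanishes on the first chart.

*Step 1: extending $T_i$ to $Z$.* Choose triangles $K_i\to V_i\to T_i$ in which $V_i\to T_i$ is an approximation by $A$. By (G2) it remains an approximation on $C$, and $(A,T_i|_C)\le0$. So $(A,K_i|_C)\le0$. By (6.2) we also have $(K_i|_C,A|_C)\le0$.

Since $A|_C$ is tilting, $K_i|_C\cong V_i'|_C$ for a sum $V_i'$ of line bundles occurring in $A$. The locus where $K_i$ is not a vector bundle is closed, invariant and disjoint from $C$. Hence it lies in $\Omega_i$.

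By Milnor patching [Mi, §2], $K_i$ on $Z_i$ and $V_i'$ on the other half glue to a perfect complex $\tilde K_i$ on $Z$. By (6.1), the map $K_i\to V_i$ extends to $\tilde K_i\to V_i$. Let $\tilde T_i$ be its cone. It restricts to $T_i$ on $Z_i$, and to a cone of $V_i'\to V_i$ on the other half.

We claim that $A,\tilde T_1,\tilde T_2$ is a silting sequence.

*Step 2: the first half.* The mutation $A\oplus K_1$ is silting on $Z_1$, as follows at once from the defining triangle. Apply Lemma 6.1 to $Z_1\subset Z$, with
$$E=A\oplus\tilde K_1,\qquad\mathcal C=\{G: G|_{Z_2}\in\operatorname{thick}(A)\}.$$

To check its hypothesis, suppose that $G\in\mathcal C$ and $(E,G|_{Z_1})\le0$. Since $E|_C\in\operatorname{add}A$, we get $(A,G|_C)\le0$. The map $\operatorname{End}_{Z_2}(A)\to\operatorname{End}_C(A)$ is onto, with kernel in the graded radical. So Nakayama's lemma gives $(A,G|_{Z_2})\le0$.

Together with $(A,A\otimes J_2)\le0$, this gives $(A,G\otimes J_2)\le0$. The required bounds $d(F)$ follow, and $d(E)=0$ because $E|_{Z_2}\in\operatorname{add}A$.

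Thus $E$ is presilting, and $\operatorname{thick}(E)$ contains all perfect complexes supported on $\Omega_1$. In particular $A$ is presilting, and so is $\tilde T_1\cong\tilde K_1[1]$ modulo $A$.

*Step 3: the second half.* By Step 2, morphisms modulo $E$ can be computed on $Z\setminus\Omega_1$. There $E$ is a vector bundle, and $\tilde K_2$ is a vector bundle on $Z_1\setminus\Omega_1$. Use (6.1) with the indices exchanged, together with (6.2) on $Z_1\setminus\Omega_1$. On $Z\setminus\Omega_1$ we obtain
$$(E,E)\le1,\quad(\tilde T_2,E)\le1,\quad(E,\tilde K_2[1])\le0,\quad(\tilde T_2,\tilde K_2[1])\le0.$$
Since $\tilde T_2\cong\tilde K_2[1]$ modulo $A$, Lemma 4.1 shows that $\tilde T_2$ is presilting modulo $E$.

By Step 2 and its mirror image, $\operatorname{thick}(A,\tilde T_1,\tilde T_2)$ contains all twists of the Koszul complex of $(t,x_c)$. These and $A$ generate all $\mathcal O(l)$. The claim follows.

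*Step 4: goodness.* Each of $A,\tilde T_1,\tilde T_2$ has Tor-amplitude in $[-1,0]$ on both halves. Each is a vector bundle at the fixed point of the chart $t\ne0$, hence on the whole chart. So (G1) holds. Their restrictions to both halves satisfy (G2), which is stable under cones.

Suppose that $a$ is low for $Z$. Then it is low for $Z_1$, and $h_a\le h$. The ideal of $Z_{aa}$ in $Z$ is an extension of its ideal in $Z_1$ by $J_2$. So (G2) holds at $a$, and by symmetry at $b$.

Finally, (6.1) and (G2) give $(F,G)\le1$ for all $F,G\in\{A,\tilde T_1,\tilde T_2\}$. For example, $(T_1,G|_{Z_1})\le0$, while $\tilde T_1|_{Z_2}$ is a two-term complex in $\operatorname{add}A$ and $(A,G\otimes J_2)\le0$. Lemma 4.2 now gives a good silting object containing $A$. ∎

### 6.3. Projection onto $[0,1]$

Here $N=\mathbb Z^2\oplus\mathbb Z^2$ and
$$P=\operatorname{conv}(Q_1\times\{e_1\},\,Q_2\times\{e_2\})$$
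for lattice polytopes $Q_1,Q_2\subset\mathbb R^2$. We allow them to have any dimension. Let $y_1,y_2$ be the monomials dual to $e_1,e_2$. Then $R_P$ is free over $k[y_1,y_2]$ with basis
$$x_m=\chi^{(m,\,-\min_{Q_1}m,\,-\min_{Q_2}m)},\qquad m\in\mathbb Z^2.$$

Suppose that $Q_1$ is not a point. Let $v$ be one of its vertices, and let $Q_1'$ be the convex hull of its other lattice points. Let $P'$ be given by $Q_1',Q_2$, and use the notation of §4. From now on $x_m,y_i$ denote elements of $R'$ unless stated otherwise. Their degrees are
$$\deg y_1=-1,\qquad\deg y_2=0,\qquad\deg x_m=h(m):=\min_{Q_1'}m-m(v).$$
The function $h$ is concave.

**Lemma 6.3.** *The stack $\mathbb P=\mathbb P(R'[t])$ has a silting object of the form $\mathcal O\oplus\mathcal O(1)\oplus T'$.*

*Proof.* We use a toric degeneration as in [Al]. Choose a complete smooth fan $\Phi$ in $\mathbb R^2$ refining the normal fans of $Q_1'$ and $Q_2$. We require that it contain the two boundary rays of the open convex cone $\{h>0\}$, a ray inside this cone, and a ray outside its closure. Choose a lattice polygon $Q_0$ with normal fan $\Phi$.

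Let $\tilde R=\bigoplus_mk[z,y_1,y_2]x_m$ be the toric ring defined as above from the three polytopes $Q_0,Q_1',Q_2$, with $\deg z=0$. Then $\tilde R/(z-1)=R'$. The quotient $\tilde R/(z)$ is the Stanley–Reisner ring of $\Phi$ over $k[y_1,y_2]$.

Put $\tilde{\mathbb P}=\mathbb P(\tilde R[t])$ and $Y'=\{z=0\}$. A suitable cocharacter grades both $\tilde R$ and $\tilde R[t]_0$ positively.

Let $Y\subset Y'$ be cut out by the variables of the rays outside the closure of $\{h>0\}$. It is a stack as in Proposition 6.2. Let $T$ be the silting object given there. We extend it to $Y'$ and then to $\tilde{\mathbb P}$, each time extending $\mathcal O\oplus\mathcal O(1)$ by itself.

*Extension to $Y'$.* The support of the ideal $J$ of $Y$ lies in the affine chart $\{t\ne0\}$. On this chart $T$ is equivariantly free. Extend it as a free module to obtain an object $E$ on $Y'$.

If $(E,G|_Y)\le0$, then $G|_Y$ has cohomology sheaves in degrees $\le0$. By Nakayama's lemma, so does $G$ on the chart. The hypothesis of Lemma 6.1 follows, and $E$ is silting. It is a sheaf, by (G1) and because $t$ is a non-zero-divisor.

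*Extension to $\tilde{\mathbb P}$.* Since $\operatorname{Ext}^2(E,E)=0$, the sheaf $E$ has compatible equivariant flat deformations $E_n$ on $\{z^n=0\}$. Choose a presentation $V_1\to V_0\to E\to0$ by sums of sufficiently negative line bundles. By Serre vanishing it lifts compatibly to all $E_n$.

For $n\gg0$, the cohomology of $z^n\mathcal Hom(V_1,V_0)$ has only positive weights. Hence the lifted equivariant maps $V_1\to V_0$ come from a single map on $\tilde{\mathbb P}$. Its cokernel $\tilde E$ satisfies $\tilde E/z^n\tilde E=E_n$ for all $n$.

By the local flatness criterion, the derived restriction of $\tilde E$ to $Y'$ is $E$. So $\tilde E$ is perfect near $Y'$. It is then perfect everywhere, since every nonempty closed invariant substack meets $Y'$.

By graded Nakayama, $(F,G|_{Y'})\le d$ implies $(F,G)\le d$ for perfect $F,G$. So Lemma 6.1 applies, and $\tilde E$ is silting.

Its restriction to $\{z=1\}=\mathbb P$ is a generator. It is presilting by the triangle given by multiplication by $z-1$, and it is equivariant for $\mathbb T$. ∎

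The following proposition and Lemma 4.2 complete the proof of Theorem 3.1.

**Proposition 6.4.** *For some triangulation of $P$ there is a silting sequence $E_0=\mathcal O,E_1,\dots,E_p$ with the following property.*

$(*)$ *For $j\ge1$ and primitive $m\in\mathbb Z^2$, the ring $H^0B_j[x_m^{-1}]$ is spanned by monomials in $x_m^{\pm1},y_1,y_2$. Here $x_m,y_i$ are the elements of $R_P$.*

*Proof.* We use induction on the number of lattice points. If $Q_1,Q_2$ are points, the sequence consists of $\mathcal O$ alone. Otherwise we may assume that $Q_1$ is not a point, and that such a sequence exists for $P'$.

We first check the hypotheses of Lemma 4.3 for $j\ge1$. The ideal generated by $R'_{>0}$ is, up to radical, generated by finitely many $x_m$ with $m$ primitive and $h(m)>0$. Two distinct such vectors $m,m'$ are linearly independent. By $(*)$ and comparison of weights, $x_{m'}$ is zero in $H^0B_j[x_m^{-1}]$. So it kills every $H^qB_j[x_m^{-1}]$. The Čech complex of $H=H^qB_j$ is therefore
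$$H\longrightarrow\bigoplus_mH[x_m^{-1}],$$
and $H^i_+(H)=0$ for $i\ge2$.

A monomial $x_m^ay_1^by_2^c$ of positive degree has $a>0$. So it comes from $R'$ and maps to zero in the other summands. Hence $H^1_+(H^0B_j)_{>0}=0$.

Pullback identifies $\operatorname{Perf}\mathbb P$ with $\mathcal T_1$. Lemmas 6.3 and 4.3 now give the silting sequence
$$\mathcal O,\ \mathcal O(1),\ T',\ E_1^\sharp,\dots,E_1^\sharp(L),\ \dots,\ E_p^\sharp,\dots,E_p^\sharp(L).$$

It remains to verify $(*)$ for this sequence. The new $y_1,y_2$ are $y_1t,y_2$. Forming the rings $B_j$ commutes with localization, so we fix $m$ and invert the new $x_m$.

*Case $h(m)<0$.* The new $x_m$ is $x_mt^{-h(m)}$, so we are on $\mathcal X'[x_m^{-1}]$. Each ring attached to the new sequence is either zero or one of the old ones.

*Case $h(m)>0$.* The new $x_m$ is $x_my_1^{h(m)}$. Since $y_1$ becomes a unit of degree $-1$, the stack $\mathbb P$ becomes an affine scheme with $\mathcal O(1)$ trivial. After the first term, only the $E_j^\sharp$ can have nonzero rings. Their $H^0$ is
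$$\big(H^0B_j[x_m^{-1},y_1^{-1},t]\big)_0,$$
which is spanned by monomials in $(x_my_1^{h(m)})^{\pm1}$, $y_1t$ and $y_2$.

*Case $h(m)=0$.* The element $x_m$ is unchanged. The function $m$ is minimal on an edge of $Q_1$ ending in $v$. Let $v'\in Q_1'$ be the next lattice point on this edge, and choose $m_1$ with $m_1(v'-v)=1$. For $l\gg0$, the ring $R'[x_m^{-1}]$ is generated over $k[x_m^{\pm1},y_1,y_2]$ by
$$\xi=x_{lm+m_1},\qquad \xi'=x_{lm-m_1},$$
where $\deg\xi=1$ and $\deg\xi'<0$.

The Koszul complex of $(t,\xi)$ is exact on the localization of $\mathbb P$. So $T'$ vanishes modulo $\mathcal O\oplus\mathcal O(1)$.

A degree zero monomial involving $t$, $\xi$ or $\xi'$ is divisible by $t$ or $\xi$. As an endomorphism of $\mathcal O(1)$, it therefore factors through $\mathcal O$. By Lemma 4.1(2) this proves $(*)$ for $\mathcal O(1)$.

Finally, $\xi$ kills the cohomology of $B_j[x_m^{-1}]$ for $j\ge1$. So $t$ acts invertibly on $B_j^\sharp$. Thus $E_j^\sharp$ has the ring $B_j[x_m^{-1}]$, and its further twists vanish modulo their predecessors. ∎

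## 7. Combinatorial interpretation

**Lemma 7.1.** *A three-dimensional polytope with at most seven vertices has a triangulation using only its vertices, with at most one interior edge. This edge lies in at most five tetrahedra.*

*Proof.* Triangulate the boundary without adding vertices. With $s$ vertices there are $3s-6$ edges, and $6s-12>s(s-3)$ for $4\le s\le7$. So some vertex $p$ has at most one non-neighbour.

Cone from $p$ over the triangles lying in facets not containing $p$. An interior edge must join $p$ to a non-neighbour, and its link has at most $s-2\le5$ vertices. ∎

*Proof of Proposition 1.2.* Write $R=R_P$. Since $W$ is generic, $P$ has $\dim W=\dim R+\dim G$ vertices.

(1) The variety $X^{ss,\chi}/\!\!/G$ is given by a triangulation of $P$. Interior simplices of codimension $c$ correspond to $c$-dimensional orbit closures in the central fiber. An interior simplex of codimension two lying in $e$ maximal simplices gives a surface of Picard number $e-2$. So Theorem 3.1(a) applies.

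(2) Here $P$ is three-dimensional with at most seven vertices. Apply Lemma 7.1 and Theorem 3.1(a).

(3) Crepant divisors centered at the vertex correspond to interior lattice points of $P$. By a theorem of Treutlein (see [NZ, Theorem 1.2 and the preceding discussion]), up to unimodular equivalence all but finitely many lattice 3-polytopes without interior lattice points have a lattice projection onto $[0,1]$ or onto $2\Delta$. So Theorem 3.1(b) applies.

In each case Corollary 3.2 gives the NCCR. ∎

**Example 7.2.** Let $P$ be any lattice polytope with the combinatorial type of a pentagonal bipyramid. Then $R_P$ has dimension four and class group of rank three. A triangulation by vertices without interior edges would have a tree as dual graph, and a leaf would give a trivalent vertex of $P$. There is no such vertex, so [SV1, Corollary 4.4] applies for no $\chi$. Proposition 1.2(2) gives an NCCR for every lattice realization of $P$.

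The argument stops at six rays. The proof of Lemma 5.2 needs the extra rays to be pairwise non-adjacent, and for a hexagonal bipyramid this cannot always be arranged. We therefore do not obtain all four-dimensional singularities with class group of rank four.
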